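\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A Short Proof of the Bull--Nickl Theorem on\\ Adaptive Confidence Sets in $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bull and Nickl determined when a confidence set for a probability density can be honest over a Sobolev ball and adapt, in $L^2$-diameter, to a smoother ball. This is always possible if the two smoothness degrees differ by at most a factor of two, and otherwise only if the classes are separated at the minimax rate of testing. A short and self-contained proof of their theorem is given. One confidence set serves in both regimes: it consists of the densities in the model that agree with three non-adaptive statistics. Its coverage follows from the variance of a sample mean, and its diameter from the triangle inequality. No smoothness test, adaptive estimator or concentration inequality is needed. The argument extends to a continuous scale of smoothness classes.
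\end{abstract}

\section{Introduction}

Estimators that adapt to unknown smoothness are available in most nonparametric models, but confidence sets that adapt in the same way often do not exist \cite{Li89, L97}. In $L^2$-loss adaptation is possible over a limited range of smoothness degrees \cite{HL02, JL03, B04, CL06, RV06}, and beyond that range it becomes possible again once a thin layer of parameters is excluded from the model. The theorem that makes this precise for density estimation is due to Bull and Nickl \cite{BN13}; see also Chapter 8 in \cite{GN16}. The purpose of this article is to give it an elementary proof.

We observe independent variables $X_1, \dots, X_n$ with density $f$ on $[0,1]$. For $t>1/2$ let $\Sigma(t)=\Sigma(t,B)$ be the Sobolev-type ball of densities of smoothness $t$ and radius $B$, defined in Section \ref{setting} and taken to be nonempty. Given $s>r>1/2$ and numbers $\rho_n \ge 0$, the model is
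$$\mathcal P_n = \Sigma(s) \cup \tilde\Sigma(r,\rho_n), \qquad \tilde\Sigma(r,\rho_n) = \Big\{f \in \Sigma(r): \inf_{g \in \Sigma(s)} \|f-g\|_2 \ge \rho_n\Big\}.$$
Following \cite{BN13}, the diameter $|C|$ of $C \subset L^2$ is the infimum of the radii of the $L^2$-balls that contain $C$. A confidence set $C_n=C(X_1,\dots,X_n) \subset L^2$ is \emph{honest and adaptive} for $\mathcal P_n$, at levels $\alpha, \alpha'$, if there are a constant $L$ and a sequence $\gamma_n \to 0$ such that, for all $n \in \mathbb N$,
\begin{align}
{\Pr}_f\{f \in C_n\} &\ge 1-\alpha-\gamma_n && \text{for } f \in \mathcal P_n, \label{hon}\\
{\Pr}_f\{|C_n| > L n^{-s/(2s+1)}\} &\le \alpha' && \text{for } f \in \Sigma(s), \label{ads}\\
{\Pr}_f\{|C_n| > L n^{-r/(2r+1)}\} &\le \alpha' && \text{for } f \in \tilde\Sigma(r,\rho_n). \label{adr}
\end{align}

\begin{theorem}[Bull and Nickl] \label{main}
Fix $s>r>1/2$, $B>1$ and $\alpha, \alpha' \in (0,1)$. \newline
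A) There is a constant $M=M(\alpha,\alpha',r,B)$ such that $\mathcal P_n$ admits an honest and adaptive confidence set, with $\gamma_n=0$, in each of the following cases: \newline
i) $s \le 2r$, and $\rho_n \ge 0$ is arbitrary; \newline
ii) $s>2r$, and $\rho_n \ge M n^{-r/(2r+1/2)}$ for all $n$. \newline
B) Suppose $s>2r$ and $2\alpha+\alpha'<1$. If $\mathcal P_n$ admits an honest and adaptive confidence set, then
$$\liminf_n \rho_n n^{r/(2r+1/2)}>0.$$
\end{theorem}

This contains Theorem 1 in \cite{BN13}, where Part A allows a remainder $\gamma_n$ and Part B assumes that confidence sets exist at all levels.

The substance of the theorem is Part A. The proof in \cite{BN13} starts from a Lepski-type estimator. In case i) the loss of this estimator is estimated as in \cite{RV06}. In case ii) a radius is selected by a test of $\Sigma(s)$ against $\tilde\Sigma(r,\rho_n)$, whose analysis uses an exponential inequality for $U$-statistics, entropy bounds, slicing and Talagrand's inequality. Later work has simplified the test. Carpentier \cite{C13, C15}, in Gaussian white noise, and Mukherjee and Sen \cite{MS18}, in binary regression, examine the wavelet levels one at a time. Aronow and Lopatto \cite{AL26}, in binary regression, and Khan and Randrianarisoa \cite{KR26}, for privatised density data, project an adaptive pilot estimator onto the smoother ball and estimate the loss of the projection from fresh observations. These are the simplest arguments that we know of. Each of them bounds the two errors of a test, and a confidence set is then obtained by a further construction around an adaptive estimator.

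Our proof does without the test and without the adaptive estimator, because the gap in the model can do their work. We keep those $g \in \mathcal P_n$ whose projections at two fixed resolutions are close to the linear estimates, and whose norm in one band of higher frequencies is close to an estimate of that norm. The true density is kept with high probability, by Markov's inequality, and the rest is deterministic. If one member of the set lies in $\Sigma(s)$, then all members are small in the band, so they lie within a multiple of
\begin{equation} \label{rate}
n^{-s/(2s+1)} + n^{-r/(2r+1/2)}
\end{equation}
of each other. When $s \le 2r$ this is the desired bound. When $s>2r$ it is smaller than the gap $\rho_n$. All members then lie in $\Sigma(s)$, and the second term in (\ref{rate}) can be dropped.

The ingredients have precedents. The closest is the test of Carpentier \cite{C13}, which also divides the frequencies at $n^{1/(2s+1)}$, comparing coefficients below that point and only norms above it. We estimate a squared norm by the inner product of two independent estimates, as in \cite[Section 3.3]{C15} and \cite{AL26}; the estimation of such functionals goes back at least to \cite{BR88}. The rate (\ref{rate}) is that of \cite{JL03, CL06, RV06}. Keeping all parameters that fit the data, and letting the model limit the size of the resulting set, is an old idea, see \cite{D88, DKM09}. That a small confidence set cannot meet two separated classes is the basis of the lower bounds in \cite{HN11, BN13}; here it is used for the upper bound. For Part B we claim no novelty. It rests on the mixture argument of Ingster \cite{I86}, which is cited in \cite{BN13} and which we write out in full.

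Section \ref{setting} fixes the notation and states the one probabilistic lemma. Section \ref{sets} defines the confidence set and gives the extension to a continuous range of smoothness degrees. The proofs are in Section \ref{proofs}.

\section{The Setting} \label{setting}

\subsection{Wavelets and Sobolev Balls}

We fix a Cohen--Daubechies--Vial basis \cite{CDV93} of $L^2=L^2([0,1])$, on which all constants may depend. Indexed as in \cite{BN13}, it is an orthonormal basis $\{\psi_{lk}\}$ arranged in finite levels $l \ge J_0$, with the following properties. The span of level $J_0$ contains the constant functions, each level $l>J_0$ has $2^l$ elements, and $\|\sum_k \psi_{lk}^2\|_\infty \le c\,2^l$ for all $l$. Let $Q_l$ be the orthogonal projection onto the span of level $l$, and put
$$\|h\|_{t,2} = \sup_{l \ge J_0} 2^{lt}\|Q_l h\|_2, \qquad \Sigma(t,B) = \Big\{f \ge 0: \int_0^1 f=1,~ \|f\|_{t,2} \le B\Big\}.$$
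These sets decrease as $t$ increases. Every density has $\|Q_{J_0}f\|_2 \ge \langle f,1\rangle=1$, so $\Sigma(t)$ is nonempty exactly when it contains $f_0 \equiv 1$. We use nonemptiness only in Part B, where the proof in \cite{BN13} also takes $f_0 \in \Sigma(s)$.

The Cauchy--Schwarz inequality gives $\|Q_lh\|_\infty \le (c\,2^l)^{1/2}\|Q_lh\|_2$. Since $r>1/2$ we can sum over $l$ to obtain
\begin{equation} \label{sup}
\|h\|_\infty \le c_r \|h\|_{r,2}.
\end{equation}
In particular all densities in $\Sigma(r)$ are bounded by $U=c_rB$.

For real $x \ge 1$ let $j(x)$ be the least integer $j>J_0$ with $2^j \ge x$, and let $\Pi_x=\sum_{J_0 \le l<j(x)}Q_l$. With $\kappa=\rank Q_{J_0}+2$ we have
\begin{equation} \label{approx}
\rank \Pi_x \le \kappa x, \qquad \|f-\Pi_x f\|_2 \le 2Bx^{-t} \quad \text{for } f \in \Sigma(t),~ t>1/2.
\end{equation}
The second bound holds because $\sum_{l \ge j}2^{-2lt} \le 2 \cdot 2^{-2jt}$.

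\subsection{Estimating a Projection and its Norm}

Let $n \ge 2$ and $m=\lfloor n/2 \rfloor \ge n/3$. If $\Pi$ is the orthogonal projection onto the span of finitely many basis functions $e_1, \dots, e_d$, the two halves of the sample give independent unbiased estimates of $\Pi f$,
$$\hat f_\Pi = \frac1m \sum_{i=1}^m \sum_{k=1}^d e_k(X_i)e_k, \qquad \hat f'_\Pi = \frac1m \sum_{i=m+1}^{2m} \sum_{k=1}^d e_k(X_i)e_k.$$
We estimate $\|\Pi f\|_2$ by
$$\hat\theta_\Pi = \sqrt{\max\big(\langle \hat f_\Pi, \hat f'_\Pi\rangle, 0\big)}.$$
The norm of a projection can be estimated much more accurately than the projection itself. Put $b=3\kappa U$.

\begin{lemma} \label{moments}
If $\|f\|_\infty \le U$ and $\rank \Pi \le \kappa x$, then
$$E_f\|\hat f_\Pi-\Pi f\|_2^2 \le \frac{bx}{n}, \qquad E_f\big(\hat\theta_\Pi-\|\Pi f\|_2\big)^2 \le \frac{4b\sqrt x}{n}.$$
\end{lemma}

\section{Confidence Sets for Sobolev Balls} \label{sets}

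\subsection{The Case of Two Classes}

Suppressing the dependence on $n$, write
$$x_t=n^{1/(2t+1)}, \qquad \eps_t=n^{-t/(2t+1)}, \qquad y=n^{1/(2r+1/2)}, \qquad \delta=n^{-r/(2r+1/2)}.$$
Then $\eps_t$ decreases in $t$, and
\begin{equation} \label{balance}
x_t/n = x_t^{-2t}=\eps_t^2, \qquad \sqrt y/n = y^{-2r}=\delta^2, \qquad \delta=\eps_{2r}.
\end{equation}
Let $A_t=\Pi_{x_t}$ and $H=\Pi_y-A_s$. Since $x_s \le y$, the operator $H$ is the projection onto a band of levels. For a constant $z$ define
\begin{equation} \label{conf}
C_n = \left\{g \in \mathcal P_n: ~
\begin{aligned}
&\|\hat f_{A_t}-A_t g\|_2 < z\eps_t ~\text{ for } t=r \text{ and } t=s,\\
&\big|\hat\theta_H-\|Hg\|_2\big| < z\delta
\end{aligned}
\right\}.
\end{equation}

\begin{proposition} \label{prop}
Let $n \ge 2$ and $z \ge B$, and suppose that $s \le 2r$ or $\rho_n>12z\delta$. \newline
a) For every $f \in \mathcal P_n$ we have ${\Pr}_f\{f \notin C_n\} \le 6b/z^2$. \newline
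b) For every sample $|C_n| \le 6z\eps_r$. If $C_n$ contains a point of $\Sigma(s)$, then $|C_n| \le 12z\eps_s$.
\end{proposition}

No measurability problem arises. The constraints in (\ref{conf}) are strict and continuous in $g$, so $C_n$ is relatively open in $\mathcal P_n$. Thus, for a fixed dense sequence in $\mathcal P_n$, the terms that fall in $C_n$ are dense in $C_n$. It follows that $|C_n|$ is measurable. When $C_n$ is nonempty, the first such term is a measurable centre for a ball of radius $2|C_n|$ containing $C_n$.

\subsection{The Case of a Continuous Scale}

Suppose now that we wish to adapt to all $s$ in an interval $[r,R]$. Let $N \ge 1$ be the least integer with $R \le 2^Nr$, and set $s_i=2^{i-1}r$ and $\delta_i=n^{-s_i/(2s_i+1/2)}$ for $i=1,\dots,N$. Consider the model $\mathcal P_n(M)=\tilde\Sigma_1 \cup \dots \cup \tilde\Sigma_N$, where $\tilde\Sigma_N=\Sigma(s_N)$ and
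$$\tilde\Sigma_i = \Big\{f \in \Sigma(s_i): \inf_{g \in \Sigma(s_{i+1})}\|f-g\|_2 \ge M\delta_i\Big\}, \qquad i<N.$$
If $R \le 2r$ this is the whole ball $\Sigma(r)$.

\begin{theorem} \label{scale}
Fix $1/2<r \le R$, $B \ge 1$ and $\alpha,\alpha' \in (0,1)$. There is a constant $L=L(\alpha,\alpha',r,R,B)$ with the following property. For every $M>L$ there is a confidence set $C_n$ such that, for all $n \in \mathbb N$, $s \in [r,R]$ and $f \in \mathcal P_n(M) \cap \Sigma(s)$,
$$ {\Pr}_f\big\{f \in C_n \text{ and } |C_n| \le Ln^{-s/(2s+1)}\big\} \ge 1-\min(\alpha,\alpha').$$
\end{theorem}

For $1 \le B' \le B$ the same bound holds a fortiori on $\mathcal P_n(M) \cap \Sigma(s,B')$ with $L$ replaced by $L(B')^{1/(2s+1)}$. We thus recover Theorem 5 in \cite{BN13}, for the doubling grid and the range of radii treated in its proof. Theorem \ref{scale} plays no part in the proof of Theorem \ref{main}. We do not address the separate results of \cite{BN13} in which no bound on the radius is known (Theorems 3 and 4 there).

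\section{Proofs} \label{proofs}

\subsection{Proof of Lemma \ref{moments}}

\begin{proof}
We may assume that $d=\rank\Pi \ge 1$. Put $v=3U/n$, $\xi=\hat f_\Pi-\Pi f$ and $\xi'=\hat f'_\Pi-\Pi f$. For $h$ in the range of $\Pi$, the variable $\langle \xi,h\rangle$ is the centred mean of $h(X_1), \dots, h(X_m)$, so
\begin{equation} \label{var}
E_f\langle \xi,h\rangle^2 \le \frac1m \int_0^1 h^2f \le v\|h\|_2^2,
\end{equation}
and likewise for $\xi'$. Summing over $h=e_1,\dots,e_d$ gives $E_f\|\xi\|_2^2 \le vd \le bx/n$, the first claim. Applying (\ref{var}) conditionally on $\xi'$, with $h=\xi'$, gives
\begin{equation} \label{cross}
E_f\langle \xi,\xi'\rangle^2 \le v^2d.
\end{equation}

Let $\theta=\|\Pi f\|_2$, $T=\langle \hat f_\Pi,\hat f'_\Pi\rangle$ and $a=(v\sqrt d)^{1/2}$. The three terms of
$$T-\theta^2=\langle \xi,\Pi f\rangle+\langle \xi',\Pi f\rangle+\langle \xi,\xi'\rangle$$
are centred and uncorrelated, since $\xi$ and $\xi'$ are independent and centred. Hence
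$$E_f(T-\theta^2)^2 \le 2v\theta^2+v^2d \le 3a^2\max(a,\theta)^2.$$
The error $\Delta=|\hat\theta_\Pi-\theta|$ satisfies $\Delta\max(\Delta,\theta) \le \Delta(\hat\theta_\Pi+\theta) \le |T-\theta^2|$. So either $\Delta \le a$ or $\Delta \le |T-\theta^2|/\max(a,\theta)$, and therefore $E_f\Delta^2 \le a^2+3a^2 \le 4b\sqrt x/n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop} and of Part A of Theorem \ref{main}}

\begin{proof}[Proof of Proposition \ref{prop}]
a) By Lemma \ref{moments}, (\ref{balance}) and Markov's inequality, the true density violates the three constraints in (\ref{conf}) with probabilities at most $b/z^2$, $b/z^2$ and $4b/z^2$.

b) Let $f$ and $g$ be any two points of $C_n$. If both lie in $\Sigma(t)$, where $t=r$ or $t=s$, then (\ref{conf}) and (\ref{approx}) give
\begin{equation} \label{same}
\|f-g\|_2 \le \|A_t(f-g)\|_2+\|(I-A_t)(f-g)\|_2 \le 2z\eps_t+4B\eps_t \le 6z\eps_t.
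\end{equation}
This always applies with $t=r$, which proves the first bound.

Now let $f \in \Sigma(s)$. Then $\|Hf\|_2 \le \|f-A_sf\|_2 \le 2B\eps_s$, and $\|Hg\|_2 \le \|Hf\|_2+2z\delta$ by the last constraint. Using (\ref{approx}) with $t=r$ for the levels above the band,
\begin{align}
\|f-g\|_2 &\le \|A_s(f-g)\|_2+\big(\|Hf\|_2+\|Hg\|_2\big)+\|(I-\Pi_y)(f-g)\|_2 \notag\\
&\le 2z\eps_s+(4B\eps_s+2z\delta)+4B\delta ~\le~ 6z(\eps_s+\delta). \label{key}
\end{align}
If $s \le 2r$, then $\delta \le \eps_s$ and (\ref{key}) gives $\|f-g\|_2 \le 12z\eps_s$. If $s>2r$, then $\eps_s \le \delta$ and (\ref{key}) gives $\|f-g\|_2 \le 12z\delta<\rho_n$. In that case $g \notin \tilde\Sigma(r,\rho_n)$, so $g \in \Sigma(s)$, and (\ref{same}) applies with $t=s$. In both cases $C_n$ lies in the ball of radius $12z\eps_s$ around $f$.
\end{proof}

\begin{proof}[Proof of Part A of Theorem \ref{main}]
Take
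$$z=\max\Big(B, \sqrt{6b/\min(\alpha,\alpha')}\Big), \qquad L=12z, \qquad M=13z.$$
For $n \ge 2$, Proposition \ref{prop} shows that the event $\{f \in C_n\}$ has probability at least $1-\min(\alpha,\alpha')$, and that the required bound on $|C_n|$ holds on this event. This gives (\ref{hon})--(\ref{adr}) with $\gamma_n=0$. For $n=1$ take $C_1=\mathcal P_1$, whose elements satisfy $\|g\|_2^2 \le U \le L^2$.
\end{proof}

\subsection{Proof of Part B of Theorem \ref{main}}

\begin{proof}
Let $C_n$ satisfy (\ref{hon}) and (\ref{ads}). Fix $\eta \in (0,1]$ so small that $c_r\eta \le 1$ and
\begin{equation} \label{eta}
\big(e^{\eta^4/2}-1\big)^{1/2}<1-2\alpha-\alpha'.
\end{equation}
Let $j=j(y)$ and $d=2^j$, so that $y \le d \le 2y$ for large $n$. With $a=\eta d^{-r-1/2}$ define
$$f_\beta=1+a\sum_{k}\beta_k\psi_{jk}, \qquad \beta \in \{-1,1\}^d.$$
We have $\|f_\beta-1\|_{r,2}=\eta$, so $f_\beta \ge 0$ by (\ref{sup}). The $\psi_{jk}$ are orthogonal to the constants, so $f_\beta$ is a density, and $\|f_\beta\|_{r,2}=\max(\|f_0\|_{r,2},\eta) \le B$. For all large $n$ and all $g \in \Sigma(s)$,
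\begin{equation} \label{sep}
\|f_\beta-g\|_2 \ge \|Q_j(f_\beta-g)\|_2 \ge \eta d^{-r}-Bd^{-s} \ge c_0\delta, \qquad c_0=2^{-r-1}\eta.
\end{equation}

We show that $\rho_n>c_0\delta$ for all large $n$. If not, there are arbitrarily large $n$ for which every $f_\beta$ lies in $\tilde\Sigma(r,\rho_n)$. For such $n$ consider the event $G=\{f_0 \in C_n,~|C_n| \le L\eps_s\}$, which has ${\Pr}_{f_0}(G) \ge 1-\alpha-\alpha'-\gamma_n$. Since $s>2r$, we have $2L\eps_s<c_0\delta$ for large $n$. By (\ref{sep}) with $g=f_0$, no $f_\beta$ then belongs to $C_n$ on $G$, and so ${\Pr}_{f_\beta}(G) \le \alpha+\gamma_n$ by (\ref{hon}). Averaging over $\beta$, and writing $Z=2^{-d}\sum_\beta\prod_{i=1}^nf_\beta(X_i)$, we obtain
$$1-2\alpha-\alpha'-2\gamma_n \le E_{f_0}\big[(1-Z)1_G\big] \le \big(E_{f_0}Z^2-1\big)^{1/2}.$$
On the other hand $0 \le \langle f_\beta,f_{\beta'}\rangle=1+a^2\beta\cdot\beta' \le \exp(a^2\beta\cdot\beta')$, so
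$$E_{f_0}Z^2=4^{-d}\sum_{\beta,\beta'}\langle f_\beta,f_{\beta'}\rangle^n \le \cosh(na^2)^d \le e^{n^2a^4d/2} \le e^{\eta^4/2},$$
where the last step uses $d^{4r+1} \ge y^{4r+1}=n^2$. As $\gamma_n \to 0$, this contradicts (\ref{eta}).
\end{proof}

\subsection{Proof of Theorem \ref{scale}}

\begin{proof}
We impose constraints like those in (\ref{conf}) at all dyadic resolutions. Put
$$z=\sqrt{11Nb/\min(\alpha,\alpha')}, \qquad L=5z+2^{R+2}B+4B.$$
For $n=1$ we again take the whole model, so let $n \ge 2$. Write $y_i=n^{1/(2s_i+1/2)}$, and let $\mathcal I$ be the finite set of pairs $(i,x)$ with $1 \le i \le N$ and $x=2^k\sqrt{y_i} \le y_i$ for an integer $k \ge 0$. For such a pair set
$$\sigma_x=\sqrt{x/n}, \qquad H_{ix}=\Pi_{y_i}-\Pi_x, \qquad \hat f_x=\hat f_{\Pi_x}, \qquad \hat f'_x=\hat f'_{\Pi_x}.$$
Let $C_n$ consist of those $g \in \mathcal P_n(M)$ for which, for all $(i,x) \in \mathcal I$,
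\begin{equation} \label{conf2}
\langle \hat f_x-\Pi_xg,\hat f'_x-\Pi_xg\rangle<z^2\sigma_x^2, \qquad \big|\hat\theta_{H_{ix}}-\|H_{ix}g\|_2\big|<z\sigma_x.
\end{equation}
As before, $C_n$ is relatively open in the model and $|C_n|$ is measurable.

1) We first bound the coverage error. By (\ref{cross}), the true density $f$ violates the first constraint with probability at most $b^2/(z^4x) \le 2^{-k}b/z^2$. By Lemma \ref{moments}, it violates the second with probability at most $4b\sqrt{y_i}/(z^2x)=2^{-k}\,4b/z^2$. Summing over $i$ and $k$ gives ${\Pr}_f\{f \notin C_n\} \le 10Nb/z^2$.

2) We turn to the diameter. Let $f \in \mathcal P_n(M) \cap \Sigma(s)$, and let $p \le N$ be the largest index with $s_p \le s$. For $i \le p$ put $t_i=\min(s,2s_i)$, so that $t_i=s_{i+1}$ for $i<p$ and $t_p=s$. Since $s_i \le t_i \le 2s_i$ we have $\sqrt{y_i} \le x_{t_i} \le y_i$, and we can choose $(i,x) \in \mathcal I$ with $x_{t_i}/2<x \le x_{t_i}$. By Lemma \ref{moments}, $E_f\|\hat f_x-\hat f'_x\|_2^2 \le 2b\sigma_x^2$. Hence, with probability at least $1-11Nb/z^2=1-\min(\alpha,\alpha')$, we have $f \in C_n$ and $\|\hat f_x-\hat f'_x\|_2 \le 2z\sigma_x$ for each of the $p$ chosen pairs. We work on this event.

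Fix a chosen pair $(i,x)$ and let $g \in C_n \cap \Sigma(s_i)$. The first constraint in (\ref{conf2}) can be rewritten as
$$\big\|\tfrac12(\hat f_x+\hat f'_x)-\Pi_xg\big\|_2^2<z^2\sigma_x^2+\tfrac14\|\hat f_x-\hat f'_x\|_2^2.$$
The right-hand side is at most $2z^2\sigma_x^2$, and $f$ satisfies the same constraint, so $\|\Pi_x(f-g)\|_2 \le 3z\sigma_x$. Moreover $\sigma_x \le \eps_{t_i}$ and $y_i^{-s_i}=\delta_i=\eps_{2s_i} \le \eps_{t_i}$, while $\|H_{ix}f\|_2 \le 2Bx^{-t_i} \le 2^{R+1}B\eps_{t_i}$. The decomposition used in (\ref{key}) now yields
\begin{equation} \label{key2}
\|f-g\|_2 \le 3z\sigma_x+\big(2\|H_{ix}f\|_2+2z\sigma_x\big)+4B\delta_i \le L\eps_{t_i}.
\end{equation}
For $i<p$ the right-hand side equals $L\delta_i<M\delta_i$, and $f \in \Sigma(s_{i+1})$, so $C_n$ does not meet $\tilde\Sigma_i$. Therefore $C_n \subset \tilde\Sigma_p \cup \dots \cup \tilde\Sigma_N \subset \Sigma(s_p)$, and (\ref{key2}) with $i=p$ gives $|C_n| \le L\eps_s$.
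\end{proof}

\end{document}
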